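\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Forward self-similar solutions]{Forward self-similar solutions of the fractional Navier--Stokes equations for $\frac12<\alpha\le\frac54$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30; 35B40; 35B65; 76D05}
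\keywords{Self-similar solution; fractional dissipation; local energy inequality; partial regularity; optimal decay}

\begin{abstract}
We construct forward self-similar solutions of the 3-D Navier--Stokes equations with dissipation $(-\Delta)^\alpha$ for every $\frac12<\alpha\le\frac54$ and every scale-invariant datum, of any size, that is square integrable on the unit sphere. Earlier constructions required $\frac58<\alpha\le1$. The profile is smooth if $\alpha\ge\frac56$, and is otherwise smooth off a closed set of zero $\mathcal H^{5-6\alpha}$ measure. For bounded data we prove, in the whole range, that this set is compact, and we obtain the optimal pointwise decay. The set is empty for $\alpha$ in an interval below $\frac56$ that depends on the size of the datum, and for all $\alpha$ if the datum is axisymmetric without swirl.
\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem for the fractional Navier--Stokes equations
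\begin{equation}\label{NS}
\left\{\begin{aligned}
&u_t+(-\Delta)^\alpha u+u\cdot\nabla u+\nabla p=0,\quad \dv u=0&&\text{in }\R^3\times(0,\infty),\\
&u(\cdot,0)=u_0&&\text{in }\R^3,
\end{aligned}\right.
\end{equation}
where $(-\Delta)^\alpha=\La^{2\alpha}$ has symbol $|\xi|^{2\alpha}$. Throughout, $\frac12<\alpha\le\frac54$ and
\[
a=2\alpha-1,\qquad \gamma=\frac1{2\alpha},\qquad \nu=3-2a=5-4\alpha,\qquad \kappa=\frac{\gamma\nu}2 .
\]
The system is invariant under $u\mapsto\lambda^au(\lambda x,\lambda^{2\alpha}t)$. A solution fixed by this scaling is called \emph{forward self-similar}. Its datum has the form
\begin{equation}\label{data}
u_0(x)=|x|^{-a}\sigma(x/|x|),\qquad \dv u_0=0,
\end{equation}
and $u(x,t)=t^{-a\gamma}U(x/t^\gamma)$, where the profile $U$ solves the Leray system
\begin{equation}\label{Leray}
LU+\dv(U\otimes U)+\nabla P=0,\quad\dv U=0,\qquad L\triangleq\La^{2\alpha}-\gamma(x\cdot\nabla+a).
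\end{equation}

For $\alpha=1$, small self-similar solutions come from a contraction argument \cite{CP}. Large ones were first obtained by Jia and \v Sver\'ak \cite{JS}, and then by other methods in \cite{KT,BT1}. Data that are merely locally square integrable were treated in \cite{CW,BT2,FL}, and decay rates for bounded and H\"older data in \cite{BP}.

The fractional problem with large data was first treated by Lai, Miao and Zheng \cite{LMZ1}. Put $u_{\rm L}(t)=e^{-t\La^{2\alpha}}u_0$ and $U_0=u_{\rm L}(1)$. They found a profile with $U-U_0\in H^\alpha(\R^3)$ for $\frac58<\alpha\le1$. They proved that it is smooth for $\alpha>\frac56$, and obtained pointwise decay for $\alpha=1$. The later papers \cite{LMZ2,Lai,MZ} reached smoothness and the rate $|U-U_0|\le C|x|^{1-4\alpha}$ for $\frac56\le\alpha\le1$ and $\sigma\in C^1(S^2)$. In two dimensions, Hou and Song \cite{HS} recently proved existence for Lipschitz data and $\frac12<\alpha<1$; they record $\frac58$ as the threshold for existence in three dimensions. We know of no result on the regularity or pointwise decay of large three-dimensional profiles for $\alpha<\frac56$, where the energy space is supercritical for \eqref{Leray}.

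Three thresholds stand in the way of the full range.

The first is $\alpha=\frac58$, at which $U_0\cdot\nabla U_0$ leaves $L^2$. We replace $U_0$ by a background that solves the equation with the nonlinearity switched off in a large ball. Nonlinear backgrounds of other kinds were used for $\alpha=1$ by Albritton and Barker \cite{AB} and, in high dimensions, by Lai, Zhang and Zheng \cite{LZZ}.

The second is $\alpha=\frac34$, the limit of the local energy theory of \eqref{NS} (see \cite{TY1,Li}). The energy of $U$ in $B_R$ is $E\sim R^\nu$, and the usual bound $R^{-1}E^{3/2}$ for the cubic flux is of lower order only if $\alpha>\frac34$. We use a weight, depending on the solution, whose gradient avoids the few unit shells where the flux concentrates. This gains almost a factor $R^{-1/2}$, which suffices exactly when $\alpha>\frac12$.

The third is $\alpha=\frac56$, below which the elliptic bootstrap fails. We prove an $\ep$-regularity theorem that is insensitive to the unbounded drift $x\cdot\nabla$, and so applies at infinity as well as at a point. Its proof is an induction on frequency over shrinking balls, in the spirit of Katz and Pavlovi\'c \cite{KP}.

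Let $\PP$ be the Leray projection, let $\cR_i$ be the Riesz transforms, and set
\begin{equation}\label{B}
\cB F\triangleq-\int_0^1e^{-(1-s)\La^{2\alpha}}\PP\dv F_s\,ds,\qquad F_s\triangleq s^{-2a\gamma}F(\cdot/s^\gamma).
\end{equation}

\begin{defn}
Let $U\in H^\alpha_{\rm loc}(\R^3)$ be divergence free, with $\int_{B_R}|U|^2\le CR^\nu\log(2+R)$ for $R\ge1$, and let $P=\cR_i\cR_j(U_iU_j)\in L^{3/2}_{\rm loc}$. We call $U$ a \emph{suitable profile} with datum $u_0$ if it solves \eqref{Leray} in distributions, if $U=U_0+\cB(U\otimes U)$, and if for all real $\phi\in C_c^\infty(\R^3)$
\begin{equation}\label{LEI}
\la\La^{2\alpha}U,\phi^2U\ra+\frac\gamma2\int(\nu\phi^2+x\cdot\nabla\phi^2)|U|^2\le\int\Big(\frac{|U|^2}2+P\Big)U\cdot\nabla\phi^2 .
\end{equation}
Its \emph{singular set} $\Sigma$ is the complement of the largest open set on which $U$ is $C^\infty$.
\end{defn}

With the convention $C^{0,0}=L^\infty$, the main result is the following.

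\begin{thm}\label{T1}
Let $\frac12<\alpha\le\frac54$ and let $u_0$ satisfy \eqref{data} with $\sigma\in L^2(S^2)$. Then \eqref{NS} has a forward self-similar solution $u$, with a suitable profile, such that $u(t)\to u_0$ in $L^2_{\rm loc}(\R^3)$ as $t\to0$. (For $\alpha=\frac54$ the convergence is in $L^1_{\rm loc}(\R^3)\cap L^2_{\rm loc}(\R^3\setminus\{0\})$.) It has the following properties.
\begin{enumerate}
\item[\rm(i)] $\Sigma=\emptyset$ if $\alpha\ge\frac56$, and $\mathcal H^{5-6\alpha}(\Sigma)=0$ if $\alpha<\frac56$.
\item[\rm(ii)] If $\sigma\in L^\infty$, then $\Sigma$ is compact. If $\sigma\in C^{0,\beta}$ with $0\le\beta\le1$ and $(\alpha,\beta)\ne(\frac54,1)$, there are $C$ and $R$ such that for $|x|\ge Rt^{\frac1{2\alpha}}$
\begin{equation}\label{decay}
|u(x,t)|\le\frac C{|x|^{2\alpha-1}},\qquad |u(x,t)-u_{\rm L}(x,t)|\le\frac{C\,t^{\frac{2\alpha-1+\beta}{2\alpha}}}{|x|^{4\alpha-2+\beta}} .
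\end{equation}
\item[\rm(iii)] For each $M$ there is $\alpha_M<\frac56$ such that $\Sigma=\emptyset$ whenever $\|\sigma\|_\infty\le M$ and $\alpha\ge\alpha_M$.
\item[\rm(iv)] If $\sigma\in L^\infty$ and $u_0$ is axisymmetric without swirl, then $\Sigma=\emptyset$ for every $\alpha$.
\end{enumerate}
\end{thm}

The rates in \eqref{decay} are optimal, and the change of background cannot be avoided.

\begin{thm}\label{T2}
\begin{enumerate}
\item[\rm(i)] For each $(\alpha,\beta)$ in Theorem \ref{T1}{\rm(ii)} there is a datum with $\sigma\in C^{0,\beta}$ for which no suitable profile satisfies $U-U_0=o(|x|^{2-4\alpha-\beta})$ at infinity.
\item[\rm(ii)] If $\alpha\le\frac58$ and $u_0=|x|^{-2\alpha}e_3\times x$, then no suitable profile satisfies $U-U_0\in L^2(\R^3)$.
\end{enumerate}
\end{thm}

\begin{rem}
The hypothesis $\sigma\in L^2$ is necessary for the stated convergence to the datum. The range of $\alpha$ consists of the exponents for which the data decay at infinity and have locally finite energy, together with the endpoint $\frac54$.
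\end{rem}

\begin{rem}
If $\Sigma=\emptyset$, then \eqref{decay} holds for all $(x,t)$ with $|x|+t^\gamma$ in place of $|x|$. For Lipschitz $\sigma$ this contains the $L^{3/a,\infty}$, $L^p$ and pointwise bounds of \cite[Theorem 1.1]{LMZ1}. The arXiv version of that theorem is stated for $\sigma\in L^\infty$, but its proof uses $|\nabla U_0|\le C|x|^{-2\alpha}$, and \cite{MZ} quotes it for $C^1$ data. By Theorem \ref{T2}(i), its decay rate does require more than boundedness. Theorem \ref{T2}(ii) answers negatively the question in \cite[Remark 3.1]{LMZ1} of whether $U-U_0\in H^\alpha$ for $\alpha\le\frac58$.
\end{rem}

\begin{rem}
We do not prove that $\Sigma=\emptyset$ for general large data when $\frac12<\alpha<\alpha_M$. This remains open. The exponent $5-6\alpha$ is the one found by Tang and Yu \cite{TY2} for the steady equations.
\end{rem}

\noindent\textbf{Notation:} We write $\la x\ra=(1+|x|^2)^{1/2}$, $\|\cdot\|_p=\|\cdot\|_{L^p}$, $H^\infty=\bigcap_sH^s$ and $\|f\|_{X_m}=\|\la x\ra^mf\|_\infty$. We fix a smooth, radial, nonincreasing $\chi$ with $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$, and put $\chi_R=\chi(\cdot/R)$. Constants may depend on $\alpha$, but can be taken uniform for $\alpha\in[\frac34,\frac56]$.

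Section 2 collects the linear tools. Section 3 treats existence, regularity and decay for \eqref{Leray}. The two theorems are deduced in Section 4.

\section{Preliminaries}

\subsection{A commutator estimate and the local energy inequality}
A dyadic decomposition in $\xi$ gives the following standard fact. If $d>0$ and $|\nabla^jm(\xi)|\le C_{j,n}|\xi|^{d-j}\la\xi\ra^{-n}$ for all $j,n$, then
\begin{equation}\label{symbol}
|\mathcal F^{-1}m(x)|\le C\la x\ra^{-3-d}.
\end{equation}

\begin{lem}\label{comm}
For $\phi\in C_c^\infty$ we have $\|[\La^{2\alpha},\phi]f\|_{H^{-\alpha}}\le C\|\nabla\phi\|_{C^2}\|f\|_{H^{1/2}}$.
\end{lem}

\begin{proof}
Let $\Delta_j$ be the inhomogeneous Littlewood--Paley blocks and $T_{ij}=\Delta_i[\La^{2\alpha},\phi]\Delta_j$. If $|i-j|\le4$, we may replace $\La^{2\alpha}$ by $\La^{2\alpha}\chi(2^{-j-7}D)$. Since $2\alpha>1$, \eqref{symbol} shows that the kernel of this operator has first absolute moment at most $C2^{j(2\alpha-1)}$. Hence $\|T_{ij}\|_{2\to2}\le C2^{j(2\alpha-1)}\|\nabla\phi\|_\infty$. If $|i-j|>4$, only frequencies of $\phi$ of order $2^{\max(i,j)}$ contribute, so $\|T_{ij}\|_{2\to2}\le C2^{(2\alpha-3)\max(i,j)}\|\nabla^3\phi\|_\infty$. The lemma follows because $2\alpha-1\le\alpha+\frac12$.
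\end{proof}

If $\psi=1$ near the support of $\phi$, then
\begin{equation}\label{split}
\la\La^{2\alpha}f,\phi^2f\ra=\|\La^\alpha(\phi f)\|_2^2-\la[\La^{2\alpha},\phi](\psi f),\phi f\ra+\la\La^{2\alpha}((1-\psi)f),\phi^2f\ra .
\end{equation}
In the last term $\La^{2\alpha}$ acts by its off-diagonal kernel $c_\alpha|x-y|^{-3-2\alpha}$, where $c_1=0$.

Let $f\in H^\alpha_{\rm loc}$ be divergence free, let $q\in L^{3/2}_{\rm loc}$, and suppose that $\cE(f,q)\triangleq\dv(f\otimes f)+\nabla q$ lies in $H^{-\alpha}_{\rm loc}$. Define the energy defect
\[
\cD_\phi(f,q)\triangleq\la\cE(f,q),\phi^2f\ra+\int\Big(\frac{|f|^2}2+q\Big)f\cdot\nabla\phi^2 .
\]
It vanishes for smooth pairs and, by mollification, for pairs in $H^1_{\rm loc}\times L^2_{\rm loc}$.

\begin{lem}\label{defect}
Let $(f,q)$ be as above.
\begin{enumerate}
\item[\rm(i)] If $f'$ and $q'$ are smooth and $\dv f'=0$, then $\cD_\phi(f+f',q+q')=\cD_\phi(f,q)$.
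\item[\rm(ii)] If $\La^{2\alpha}f+b\cdot\nabla f+\cE(f,q)=g$ with $b$ smooth and $g\in L^2_{\rm loc}$, then $\cD_\phi(f,q)\ge0$ is equivalent to
\begin{equation}\label{LEI2}
\la\La^{2\alpha}f,\phi^2f\ra\le\int\Big(\frac{|f|^2}2+q\Big)f\cdot\nabla\phi^2+\frac12\int|f|^2\dv(\phi^2b)+\int\phi^2g\cdot f .
\end{equation}
In particular, \eqref{LEI} says that $\cD_\phi(U,P)\ge0$.
\end{enumerate}
Moreover, every $Y\in H^s$ with $LY\in H^{-s}$ and $s\ge\alpha$ satisfies
\begin{equation}\label{coer}
\la LY,Y\ra=\|\La^\alpha Y\|_2^2+\kappa\|Y\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
The difference of the two defects in (i) consists of the flux integrals and
\[
\la\cE(f,q),\phi^2f'\ra+\la f'\cdot\nabla f+f\cdot\nabla f'+\cE(f',q'),\phi^2(f+f')\ra .
\]
Since $\alpha>\frac12$, it is a continuous function of $(f,q)\in H^\alpha_{\rm loc}\times L^{3/2}_{\rm loc}$. It vanishes for the mollified pairs, which proves (i). Mollification also gives $\la b\cdot\nabla f,\phi^2f\ra=-\frac12\int|f|^2\dv(\phi^2b)$, which proves (ii). The same identity with $b=x$, $\phi=\chi_R$ and $R\to\infty$ gives \eqref{coer}.
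\end{proof}

\subsection{The linear fractional diffusion equation}
By \eqref{symbol}, the kernels $G$ of $e^{-\La^{2\alpha}}$ and $K(\cdot,t)$ of $e^{-t\La^{2\alpha}}\PP\dv$ satisfy
\[
|\nabla^jG(x)|\le C_j\la x\ra^{-3-2\alpha},\qquad|\nabla^jK(x,t)|\le C_j(|x|+t^\gamma)^{-4-j}.
\]
Hence $|\nabla^jU_0|\le C_j\|\sigma\|_\infty\la x\ra^{-a}$. Also $u_{\rm L}(t)\to u_0$ in $L^1_{\rm loc}$, and in $L^2$ on every compact set near which $u_0$ is square integrable. By scaling, $LU_0=0$ and $L\cB F=-\PP\dv F$. Finally $|\cB F|\le C\cB^+|F|$, where
\[
\cB^+f(x)\triangleq\int_0^1\!\!\int\big(|x-y|+(1-s)^\gamma\big)^{-4}f_s(y)\,dy\,ds .
\]

\begin{lem}\label{Bplus}
The operator $\cB^+$ is bounded on $L^2$, and on $X_m$ for $a\le m\le4$. If $f\ge0$ is supported in $B_R$, then $\cB^+f(x)\le C\|f\|_1|x|^{-4}$ for $|x|\ge2R$.
\end{lem}

\begin{proof}
The kernel has integral $C(1-s)^{-\gamma}$ in $y$, and $\gamma<1$. We have $\|f_s\|_2\le s^{-3/5}\|f\|_2$ and $\|f_s\|_1\le\|f\|_1$. This gives the first and last claims.

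Let $\|f\|_{X_m}\le1$, so that $|f_s(y)|\le Cs^{(m-2a)\gamma}(s^\gamma+|y|)^{-m}$. The region $|y|\ge\la x\ra/4$ contributes at most $C\la x\ra^{-m}\int_0^1s^{-a\gamma}(1-s)^{-\gamma}ds$. Consider the region $|y|<\la x\ra/4$. If $|x|\le1$ and $s\ge\frac12$, then $f_s$ is bounded, which suffices. Otherwise the kernel is at most $C\la x\ra^{-4}$. The integral of $|f_s|$ over the region is at most $Cs^{-a\gamma}\la x\ra^{3-m}$ if $m\le2$, and at most $Cs^{(1-2a)\gamma}\la x\ra^{4-m}$ if $m>2$. Both powers of $s$ are integrable.
\end{proof}

\begin{lem}\label{compact}
Let $\alpha<\frac54$, let $U_n\rightharpoonup U$ in $H^\alpha_{\rm loc}$, and let $\int_{B_R}|U_n|^2\le CR^\nu$ for $R\ge1$. Then $U_n\to U$ in $L^3_{\rm loc}$, the pressures converge in $L^{3/2}_{\rm loc}$, $\cB(U_n\otimes U_n)\to\cB(U\otimes U)$ in $L^1_{\rm loc}$, and
\[
\la\La^{2\alpha}U,\phi^2U\ra\le\liminf\la\La^{2\alpha}U_n,\phi^2U_n\ra .
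\]
Moreover, $\|t^{-a\gamma}\cB(U\otimes U)(\cdot/t^\gamma)\|_{L^1(B_1)}\le Ct^{1-\gamma}$ for $t\le1$.
\end{lem}

\begin{proof}
By Rellich's theorem, $U_n\to U$ in $H^{1/2}_{\rm loc}\subset L^3_{\rm loc}$. Since $\nu<3$, the contribution of $|y|>R$ to the pressure and to the last term of \eqref{split} is uniformly small for large $R$. The Calder\'on--Zygmund theorem, \eqref{split} and Lemma \ref{comm} now give the claims on the pressure and the dissipation. For $s,t\le1$ we have
\[
\|K(\cdot,t)*F\|_{L^1(B_R)}\le C_Rt^{-\gamma}\|\la y\ra^{-4}F\|_1,\qquad\|\la y\ra^{-4}(U_n\otimes U_n)_s\|_1\le C .
\]
Dominated convergence in $s$ gives the convergence of $\cB(U_n\otimes U_n)$. The function in the last claim is $-\int_0^tK(\cdot,t-s)*(U\otimes U)_s\,ds$, so the same bounds apply to it.
\end{proof}

The next lemma identifies the leading part of the first Picard iterate. Put
\[
I[\sigma](x)\triangleq\int_0^1\!\!\int\big(|z|+(1-s)^\gamma\big)^{-4}|u_{\rm L}(x+z,s)-u_0(x)|^2\,dz\,ds .
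\]

\begin{lem}\label{first}
Let $\sigma\in C^{0,\beta}$, $0\le\beta\le1$, and $m=2a+\beta<4$. Then
\[
|\cB(U_0\otimes U_0)+u_0\cdot\nabla U_0|\le CI[\sigma].
\]
As $|x|\to\infty$, both $u_0\cdot\nabla U_0$ and $I[\sigma]$ are $O(|x|^{-m})$. If $0<\beta<1$, then $I[\sigma]=o(|x|^{-m})$.
\end{lem}

\begin{proof}
Fix $x$ with $R=|x|\ge2$. Put $c=u_0(x)$ and $w=u_{\rm L}-c$. Then
\[
\PP\dv(u_{\rm L}\otimes u_{\rm L})=c\cdot\nabla u_{\rm L}+\PP\dv(w\otimes w),
\]
and $e^{-(1-s)\La^{2\alpha}}c\cdot\nabla u_{\rm L}(s)=c\cdot\nabla U_0$. This proves the first claim. Next,
\begin{equation}\label{w0}
|u_0(x+z)-c|\le CR^{-a-\beta}|z|^\beta+C|x+z|^{-a}\mathbf 1_{\{|x+z|<R/2\}} .
\end{equation}
Since $\beta<2\alpha$, convolution with the heat kernel gives $|\nabla U_0(x)|\le CR^{-a-\beta}$, and $|w(x+z,s)|\le CR^{-a-\beta}\la z\ra^\beta$ for $|z|\le R/4$. This region therefore contributes at most
\[
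CR^{-2a-2\beta}\Big(1+\int_1^Rr^{2\beta-2}\,dr\Big)
\]
to $I[\sigma]$. For $|z|>R/4$ we use $|w(y,s)|\le C(s^\gamma+|y|)^{-a}+CR^{-a}$. The contribution is at most $CR^{-2a-1}$, with an extra factor $\log R$ if $a=\frac32$. In that case $\beta<1$, so the claims follow.
\end{proof}

\section{Existence and regularity of solutions to the Leray system}

\subsection{Existence of solutions with remainder in $H^\alpha(\R^3)$}
We begin with the background.

\begin{lem}\label{back}
Let $\|\sigma\|_\infty\le M$. There are $R_0=R_0(M)\ge1$ and a smooth divergence-free $W$ such that
\[
W=U_0+\cB\big((1-\chi_{R_0})W\otimes W\big),\qquad\|\nabla^jW\|_{X_a}\le C_j(M),\qquad W-U_0\in X_{2a}.
\]
\end{lem}

\begin{proof}
We have $\|(1-\chi_{R_0})W\otimes W'\|_{X_a}\le R_0^{-a}\|W\|_{X_a}\|W'\|_{X_a}$. By Lemma \ref{Bplus}, for large $R_0$ the Picard iterates $W_n$ converge in $X_a$ and satisfy $\|W_n\|_{X_a}\le CM$.

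Let $\partial^j$ be a partial derivative of order $j\ge1$. In \eqref{B}, let it fall on $K$ for $s\le2^{-1/j}$, and on $F_s$ for $s>2^{-1/j}$, where $s^{-j\gamma}\le2$. This gives $|\partial^j\cB F|\le C\cB^+|\partial^jF|+C_j\cB^+|F|$ with $C$ independent of $j$. If the derivatives of $W_n$ of order less than $j$ are bounded in $X_a$, it follows that
\[
\|\partial^jW_{n+1}\|_{X_a}\le C_j(M)+CMR_0^{-a}\|\partial^jW_n\|_{X_a}.
\]
Induction on $j$ bounds all derivatives, with a single $R_0$. The last claim follows from Lemma \ref{Bplus} with $m=2a$.
\end{proof}

We look for $U=W+V$. Given $W$ and a symmetric tensor $F$, write
\[
N(V)\triangleq V\otimes V+V\otimes W+W\otimes V+F .
\]
Let $\cB_\delta$ be the operator \eqref{B} with an extra factor $s^\delta$ in the integral. The damping $\delta$ is needed only for $\alpha=\frac54$.

\begin{lem}\label{gal}
Let $\dv W=0$, and let $\nabla^jW\in L^p$ for all $j\ge0$ and some $p\in(3,\infty)$. Let $F\in H^\infty$, $\delta\ge0$ and $\kappa+\delta>0$. Then there is a divergence-free $V\in H^\alpha$ with
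\begin{equation}\label{Veq}
(L+\delta)V+\PP\dv N(V)=0,\qquad V=\cB_\delta N(V).
\end{equation}
\end{lem}

\begin{proof}
As in \cite{BT1,GLX,HS}, we first make the background small. Put $W'=\PP(\chi_\rho W)$ and $\widetilde W=W-W'=\PP((1-\chi_\rho)W)$. Fix $\rho$ so large that
\[
\|\nabla\widetilde W\|_\infty\le C\|(1-\chi_\rho)W\|_{W^{2,p}}\le\tfrac12(\kappa+\delta).
\]
Since $\PP$ commutes with $x\cdot\nabla$, the field
\[
f=(L+\delta)W'-\PP\dv(F+\widetilde W\otimes\widetilde W-W\otimes W)
\]
belongs to $H^\infty$. We add an artificial viscosity $\ep\in(0,1)$, as in \cite{LMZ1}, and consider the equation for $Y=V+W'$:
\begin{equation}\label{Yeq}
(L+\delta-\ep\Delta)Y+\PP\dv(Y\otimes Y+Y\otimes\widetilde W+\widetilde W\otimes Y)=f .
\end{equation}
For divergence-free $Y\in C_c^\infty$, the pairing of the left side with $Y$ is at least $\ep\|\nabla Y\|_2^2+\|\La^\alpha Y\|_2^2+\frac{\kappa+\delta}2\|Y\|_2^2$. Brouwer's theorem therefore gives Galerkin solutions in finite-dimensional spaces of such fields, with
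\begin{equation}\label{Ybd}
\ep\|\nabla Y\|_2^2+\|Y\|_{H^\alpha}^2\le C_{\kappa+\delta}\|f\|_2^2 .
\end{equation}
By local compactness, a limit $Y_\ep$ satisfies \eqref{Ybd}, and satisfies \eqref{Yeq} against divergence-free test fields. The difference of the two sides of \eqref{Yeq} is tempered, curl free and divergence free, hence a polynomial. Its pairing with $R^{-3}\psi(\cdot/R)$ tends to zero for every test field $\psi$, so it vanishes.

Letting $\ep\to0$ along a subsequence gives the first equation in \eqref{Veq}. Then $v(t)=t^{\delta-a\gamma}V(\cdot/t^\gamma)$ solves $(\partial_t+\La^{2\alpha})v=-t^\delta\PP\dv N(V)_t$, and $\|v(t)\|_2=t^{\delta+\kappa}\|V\|_2\to0$ as $t\to0$. Since $N(V)\in L^{3/2}+L^2$, Duhamel's formula gives the second equation.
\end{proof}

\begin{prop}\label{exist}
Let $\alpha<\frac54$ and $\|\sigma\|_\infty\le M$. There is a suitable profile $U=W+V$, with $W$ from Lemma \ref{back}, such that
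\begin{equation}\label{tail}
\|V\|_{H^\alpha}\le C(M),\qquad\int_{|x|>R}|V|^2\le C(M)R^{-\min(a,1)}\quad(R\ge1).
\end{equation}
Moreover, $R^aU(R\,\cdot)\to u_0$ in $L^2_{\rm loc}$ as $R\to\infty$.
\end{prop}

\begin{proof}
Apply Lemma \ref{gal} with $\delta=0$ and $F=\chi_{R_0}W\otimes W$. Adding the equations for $W$ and $V$ gives \eqref{Leray} and $U=U_0+\cB(U\otimes U)$. The first bound in \eqref{tail} follows from \eqref{Ybd}. The last claim holds because $W-U_0\in X_{2a}$, $V\in L^2$ and $0<a<\frac32$.

The field $U_\ep=\widetilde W+Y_\ep\in H^1_{\rm loc}\cap H^\alpha_{\rm loc}$ solves \eqref{Leray} with right side $\ep\Delta Y_\ep$. Testing with $\phi^2U_\ep$ gives \eqref{LEI} with the extra term $-\ep\int\nabla Y_\ep:\nabla(\phi^2U_\ep)\le C\sqrt\ep$ on the right. By Lemma \ref{compact}, $U$ satisfies \eqref{LEI}.

The pressure $Q=\cR_i\cR_jN(V)_{ij}$ is bounded by $C(M)$ in $L^{3/2}+L^2$, and $P-Q$ is smooth. By Lemma \ref{defect}, $(V,Q)$ satisfies \eqref{LEI2} with $b=W-\gamma x$ and $g=\gamma aV-V\cdot\nabla W-\dv F$. Take $\phi=\chi_\rho-\chi_R$ with $\rho\ge2R\ge4R_0$. Then $\phi\dv F=0$, and $x\cdot\nabla\phi^2\ge0$ on $B_\rho$. Using \eqref{split} with $\psi=1$ and Lemma \ref{comm}, we obtain
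\[
\kappa\int\phi^2|V|^2\le C(M)(R^{-1}+R^{-a})+C\int_{|x|>\rho}|V|^2 .
\]
Letting $\rho\to\infty$ completes the proof of \eqref{tail}.
\end{proof}

At $\alpha=\frac54$ we have $\kappa=0$. The same degeneracy occurs for the classical equations in the plane \cite{AGKR,GLX}. As there, the dissipation is bounded first and the $L^2$ norm afterwards.

\begin{prop}\label{endpoint}
Let $\alpha=\frac54$ and $\sigma\in L^2(S^2)$. There is a suitable profile $U=U_0+V$ with $V\in H^\alpha$.
\end{prop}

\begin{proof}
For a spherical harmonic $\mathcal Y$, the unitary Fourier transform maps $|x|^{-3/2}\mathcal Y(x/|x|)$ to a unimodular multiple of itself \cite[Chapter IV, Theorem 4.1]{SW}. So $\widehat{u_0}$ is homogeneous of degree $-\frac32$ and square integrable on $S^2$. It follows that $\La^sU_0\in L^2$ for all $s>0$, that $\nabla^jU_0\in L^4$ for all $j\ge0$, and that $U_0\otimes U_0\in H^\infty$. For $\rho\ge2$ put
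\[
W_\rho=u_{\rm L}(\rho^{2\alpha})=\rho^{-3/2}U_0(\cdot/\rho),\quad D_\rho=U_0-W_\rho,\quad g_\rho=-LW_\rho=(\rho^{2\alpha}-1)\La^{2\alpha}W_\rho .
\]
Plancherel's theorem and scaling give
\begin{gather*}
\|D_\rho\|_2^2\le C\log\rho,\qquad\|\La^\alpha D_\rho\|_2+\|D_\rho\|_4+|\la g_\rho,D_\rho\ra|\le C,\\
\|\nabla W_\rho\|_2+\|\La g_\rho\|_2\le C\rho^{-1}.
\end{gather*}
In particular $\int_{B_\rho}|U_0|^2\le C\log\rho$.

Apply Lemma \ref{gal} with $W=U_0$, $F=U_0\otimes U_0$ and small $\delta>0$, and put $U=U_0+V$. From $V=\cB_\delta(U\otimes U)$ and $\|F_s\|_2=s^{-3/5}\|F\|_2$ we get
\begin{equation}\label{low}
\|V\|_2+\|\La^{-1}V\|_2\le C\|U\|_4^2\le C+C\|V\|_2^{4/5}\|\La^\alpha V\|_2^{6/5}.
\end{equation}
The field $Y=U-W_\rho=V+D_\rho$ solves $LY+\delta V+\PP\dv(U\otimes U)=g_\rho$. By \eqref{coer} and \eqref{low},
\begin{align*}
\|\La^\alpha Y\|_2^2+\delta\la V,Y\ra&=\la g_\rho,D_\rho\ra+\la\La g_\rho,\La^{-1}V\ra-\int(U\cdot\nabla W_\rho)\cdot Y\\
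&\le C+C\rho^{-1}\|V\|_{H^\alpha}^2 .
\end{align*}
Therefore
\[
\|\La^\alpha V\|_2^2+\delta\|V\|_2^2\le C(1+\delta\log\rho)+C\rho^{-1}\|V\|_{H^\alpha}^2 .
\]
With $\rho=\delta^{-2}$ the last term is absorbed, and $\|\La^\alpha V\|_2\le C$. Then \eqref{low} gives $\|V\|_2\le C$. Both bounds are independent of $\delta$. Since $\cB_\delta\to\cB$ in operator norm on $L^2$, a weak limit as $\delta\to0$ solves \eqref{Veq} with $\delta=0$. Finally \eqref{LEI} holds with equality, because $U\in H^1_{\rm loc}$ and $P\in L^2$.
\end{proof}

\subsection{An a priori estimate for square integrable data}

\begin{prop}\label{apriori}
Let $\alpha<\frac54$ and $\eta=a/4$, and let $U$ be the profile of Proposition \ref{exist}. There are $R_*$ and $C_*$, depending only on $\alpha$ and an upper bound for $\|\sigma\|_2$, such that for $R\ge R_*$
\begin{equation}\label{ap}
\|\chi_RU\|_{H^\alpha}^2\le C_*R^\nu,\qquad R^{-\nu}\int_{B_R}|U|^2\le\frac{\|\sigma\|_2^2}\nu+C_*R^{-\eta}.
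\end{equation}
\end{prop}

\begin{proof}
In this proof $C$ depends only on $\alpha$. The function
\[
A(R)\triangleq\sup_{\rho\ge R}\rho^{-\nu}\|\chi_\rho U\|_{H^\alpha}^2\qquad(R\ge1)
\]
is nonincreasing, and it is finite by Lemma \ref{back} and \eqref{tail}. Fix $R\ge2$, and write $A=A(R)$, $\rho_i=2^iR$ and $\mathcal A_i=\{\rho_i\le|x|\le2\rho_i\}$ for $i\ge0$.

\medskip
\textbf{Step 1.} \emph{The flux outside a few cubes.}
Fix $i$, and put $\rho=\rho_i$, $E=A\rho^\nu$, $\widetilde U=\chi_{4\rho}U$ and $\widetilde P=\cR_j\cR_k(\widetilde U_j\widetilde U_k)$. Let $J$ run over the unit lattice cubes. The embedding $H^{1/2}(J)\subset L^3(J)$ gives $\sum_J\|\widetilde U\|_{L^3(J)}^2\le CE$. The Calder\'on--Zygmund theorem and the size of the kernel give
\[
\|\widetilde P\|_{L^{3/2}(J)}\le C\sum_{J'}\la\operatorname{dist}(J,J')\ra^{-3}\|\widetilde U\|_{L^3(J')}^2 .
\]
By Young's inequality, the left side has norm at most $CE$ in $\ell^{1/(1-\eta)}$. By H\"older's inequality, the numbers $d_J=\int_J(|\widetilde U|^2+|\widetilde P|)|\widetilde U|$ satisfy
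\[
\|d\|_{\ell^r}\le CE^{3/2},\qquad\frac1r=\frac32-\eta>1 .
\]
Call \emph{bad} the $n=\lceil\rho^{1-\eta}\rceil$ cubes with the largest $d_J$. Every other cube has $d_J\le n^{-1/r}\|d\|_{\ell^r}$. The sum of $d_J$ over the other cubes is thus at most
\[
n^{1-1/r}\|d\|_{\ell^r}\le CE^{3/2}\rho^{-\frac12+\frac32\eta}.
\]
On $\mathcal A_i$ we also have $|P-\widetilde P|\le C\int_{|y|>4\rho}|U|^2|y|^{-3}\le CE\rho^{-3}$, since $\nu<3$. Let $\mathcal A_i'$ be $\mathcal A_i$ with its bad cubes removed. As $\frac\nu2=\frac32-4\eta$, we conclude that
\begin{equation}\label{flux}
\int_{\mathcal A_i'}(|U|^2+|P|)|U|\le CE^{3/2}\rho_i^{-\frac12+\frac32\eta}\le CA^{3/2}\rho_i^{\nu+1-\eta}.
\end{equation}

\textbf{Step 2.} \emph{The weight.}
Let $T=[0,R]\cup\bigcup_i\{|x|:x\in\mathcal A_i\setminus\mathcal A_i'\}$. Choose a smooth $\vartheta:[0,\infty)\to[0,1]$ that vanishes on $T$, equals $1$ at distance at least $1$ from $T$, and has derivatives bounded by absolute constants. Each bad cube meets an interval of radii of length at most $\sqrt3$. Hence
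\[
\int_R^\infty(1-\vartheta)\frac{dr}r\le C\sum_i\rho_i^{-\eta}\le CR^{-\eta}.
\]
Define
\[
\varphi(x)=\exp\Big(-\nu\int_0^{|x|}\vartheta(r)\frac{dr}r\Big).
\]
Then $\varphi=1$ on $B_R$, and $\nabla\varphi=0$ on each $\mathcal A_i\setminus\mathcal A_i'$. For $|x|\ge R$ and $j\ge1$,
\begin{equation}\label{weight}
\begin{gathered}
\nu\varphi+x\cdot\nabla\varphi=\nu(1-\vartheta)\varphi\ge0,\\
\varphi\le(1+CR^{-\eta})(R/|x|)^\nu,\qquad|\nabla^j\sqrt\varphi|\le C_j\sqrt\varphi/|x| .
\end{gathered}
\end{equation}

\textbf{Step 3.} \emph{The energy inequality.}
Put $\zeta_0=\sin(\frac\pi2\chi_{2R})$ and $\zeta_i=\sin(\frac\pi2\chi_{2\rho_i})\cos(\frac\pi2\chi_{\rho_i})$ for $i\ge1$. Then $\sum_{i\le k}\zeta_i^2=\Theta_k\triangleq\sin^2(\frac\pi2\chi_{2\rho_k})$. The function $\phi_i=\sqrt\varphi\,\zeta_i$ is supported in $\overline B_{4\rho_i}$, and
\[
\|\phi_i\|_\infty+\rho_i\|\nabla\phi_i\|_{C^2}\le C2^{-i\nu/2}.
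\]
By \eqref{split} with $\psi=\chi_{8\rho_i}$ and Lemma \ref{comm},
\[
\la\La^{2\alpha}U,\phi_i^2U\ra\ge\|\La^\alpha(\phi_iU)\|_2^2-CAR^\nu(\rho_i^{-1}+\rho_i^{-2\alpha}).
\]
Sum \eqref{LEI} over $\phi_0,\dots,\phi_k$. Using \eqref{flux} and \eqref{weight}, we get
\begin{align*}
\|\La^\alpha(\phi_0U)\|_2^2+\kappa\int_{B_R}|U|^2\le{}&CR^{\nu-\eta}(A+A^{3/2})+\frac\gamma2\int\varphi\,|x\cdot\nabla\Theta_k|\,|U|^2\\
&+\int\varphi\,|\nabla\Theta_k|\,(|U|^2+|P|)|U| .
\end{align*}
Let $k\to\infty$. Since $W$ is bounded and $V\in L^3$, we have $\|\chi_\rho U\|_3^3=O(\rho^\nu)$. Splitting $P$ as in Step 1, we see that the last integral is $O(\rho_k^{-1})$. The implied constant depends on $\|\sigma\|_\infty$, but the term disappears in the limit. Since $\rho^aU(\rho\,\cdot)\to u_0$ in $L^2_{\rm loc}$, we have $\int|x|^{-\nu}|x\cdot\nabla\Theta_k||U|^2\to\|\sigma\|_2^2$. Therefore
\begin{equation}\label{key}
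\|\La^\alpha(\phi_0U)\|_2^2+\kappa\int_{B_R}|U|^2\le R^\nu\Big[\frac\gamma2\|\sigma\|_2^2+CR^{-\eta}\big(\|\sigma\|_2^2+A+A^{3/2}\big)\Big].
\end{equation}

\textbf{Step 4.} \emph{Induction from infinity.}
Inequality \eqref{key}, at the radii $R$ and $4R$, bounds $\|\phi_0U\|_{H^\alpha}$. Since $\phi_0=1$ on $B_R$, it bounds $\|\chi_{R/2}U\|_{H^\alpha}$. Taking the supremum over larger radii, we find $C_1=C_1(\alpha)$ with
\[
A(R/2)\le C_1\|\sigma\|_2^2+C_1R^{-\eta}\big(A(R)+A(R)^{3/2}\big)\qquad(R\ge2).
\]
Let $\Gamma\ge C_1\|\sigma\|_2^2+1$, and choose $R_*\ge2$ with $C_1R_*^{-\eta}(\Gamma+\Gamma^{3/2})\le1$. Since $A$ is bounded, the inequality gives $A(R)\le\Gamma$ for all large $R$. It also shows that $A(R)\le\Gamma$ implies $A(R/2)\le\Gamma$ when $R\ge R_*$. Hence $A(R_*)\le\Gamma$. This and \eqref{key} give \eqref{ap}.
\end{proof}

\subsection{Improved regularity}
In the next proposition it is essential that $\ep_0$ does not depend on $R$.

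\begin{prop}\label{epsreg}
Let $0\le\mu\le1$, $R\ge1$ and $|x_0|\le8R$. Let $\dv W=0$, and let $\|\nabla^jW\|_\infty+\|\nabla^jF\|_2\le M_j$ for all $j\ge0$. Suppose that a divergence-free $V\in H^\alpha_{\rm loc}$ and a tempered $Q\in L^{3/2}_{\rm loc}$ satisfy
\[
\La^{2\alpha}V-\mu(x\cdot\nabla+a)V+\dv N(V)+\nabla Q=0\quad\text{in }\R^3,
\]
that $\cD_\phi(V,Q)\ge0$ for all $\phi$, and that
\begin{equation}\label{M0}
\|\la x/R\ra^{-2}V\|_2+\|\chi_{2R}(\cdot-x_0)V\|_{H^\alpha}\le M_0 .
\end{equation}
There is $\ep_0>0$ such that, if $\|V\|_{L^2(B_{4R}(x_0))}\le\ep_0$, then $V$ is smooth in $B_R(x_0)$ and $|\nabla^jV|\le C_j$ there. The constants $\ep_0$ and $C_j$ depend only on the sequence $(M_j)$ and a positive lower bound for $\alpha-\frac12$.
\end{prop}

\begin{proof}
Put $\lambda_k=8^k$, $S_k=\chi(D/\lambda_k)$ and $h_k=(1-S_k)V$. For $t\ge1$ let $B^t$ be the ball with centre $x_0$ and radius $R(1+\frac1{2t})$. Choose $\phi_t\in C_c^\infty(B^t)$ with $\phi_t=1$ on $B^{t+1/4}$ and $|\nabla^j\phi_t|\le C_j(t^2/R)^j$. We shall show that
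\[
y_k\triangleq\|\phi_kh_k\|_{H^{1/2}}
\]
is $O(\lambda_k^{-\infty})$, that is, $O(\lambda_k^{-n})$ for every $n$.

\medskip
\textbf{Step 1.} \emph{Tails.}
The weight $\varpi=\la x/R\ra^{-2}$ satisfies $\varpi(x)\le C\la x-y\ra^2\varpi(y)$, and $\varpi\ge c$ on $B^1$. In particular $\|\varpi\nabla^jS_kV\|_2\le C_j\lambda_k^j$. Young's inequality gives the following, uniformly in $R$.

\smallskip
(T) \emph{Suppose that $|\mathcal K(z)|\le C_n\lambda_k^{C}(\lambda_k|z|)^{-n}$ for all large $n$, and that $\|\varpi^2f\|_{L^1+L^2}\le C\lambda_k^C$. If $f$ vanishes within distance $ck^{-2}$ of a set $\mathcal O\subset B^1$, then $\mathcal K*f=O(\lambda_k^{-\infty})$ in $L^2(\mathcal O)\cap L^\infty(\mathcal O)$.}
\smallskip

This applies to the kernels of $\nabla^jS_k$ and $(1-S_k)\cR_i\cR_j$.

\medskip
\textbf{Step 2.} \emph{The induction hypothesis.}
Split $V$ with the cutoff $\chi_{2R}(\cdot-x_0)$. Interpolation and (T) give
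\[
y_j\le Cj^2\ep_0^{1-\gamma}+(A-1)\lambda_j^{-3}
\]
for a constant $A>1$ independent of $\ep_0$. So for any given $k_0$, the bound
\begin{equation}\label{IH}
y_j\le A\lambda_j^{-3}
\end{equation}
holds for $j\le k_0$ if $\ep_0$ is small.

Now let $k\ge2$ and assume \eqref{IH} for $j<k$. We have $S_iV=S_1V+\sum_{1\le j<i}S_{j+1}h_j$. By Bernstein's inequality and (T),
\begin{equation}\label{bern}
\|\nabla^mS_{j+1}h_j\|_{L^\infty(B^{j+1/2})}\le C_m\lambda_j^{m+3/2}y_j+O(\lambda_j^{-\infty}).
\end{equation}
Hence
\begin{equation}\label{lip}
|S_iV|+|\nabla S_iV|\le C\quad\text{on }B^{k-1/2},\qquad i\le k .
\end{equation}

Abbreviate $\lambda=\lambda_k$, $S=S_k$, $h=h_k$, $q=(1-S)Q$, $\phi=\phi_k$ and $\psi=\phi_{k-1/2}$. Write $V=l+f$ with $l=S_{k-1}V$ and $f=h_{k-1}$. Fix $n\ge3$ and put $e=y_{k-1}+\lambda^{-n}\le C\lambda^{-3}$. The sign $\lesssim$ allows a factor $C_nk^C$, which may depend on $A$ but not on $k_0$. Since $h=(1-S)f$, splitting $f$ with $\phi_{k-1}$ and using (T) gives
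\begin{equation}\label{hf}
\|f\|_{L^2(B^{k-1/2})}+\|f\|_{L^3(B^{k-1/2})}+\|\psi h\|_{H^{1/2}}\lesssim e .
\end{equation}

\textbf{Step 3.} \emph{The equation for $h$.}
Let $b=SV+W-\mu x$ and $b_0=l+W-\mu x$. Apply $1-S$ to the equation. Since $(1-S)l=(1-S)(x\cdot\nabla l)=0$, we obtain
\[
\La^{2\alpha}h+b\cdot\nabla h+\cE(h,q)=g,
\]
where
\begin{align*}
g={}&[S,b_0\cdot\nabla]f+[S,f\cdot\nabla]l+[S,f\cdot\nabla]f\\
&-(1-S)(f\cdot\nabla W)+a\mu h-\dv(1-S)N(l).
\end{align*}
We claim that $\|g\|_{L^2(B^k)}\lesssim e$. In each convolution, (T) disposes of the points outside $B^{k-1/2}$. If $\mathcal K$ is the kernel of $S$, then
\[
[S,b_0\cdot\nabla]f(x)=\int\Big(\nabla\mathcal K(x-y)\cdot\big(b_0(y)-b_0(x)\big)-\mathcal K(x-y)\dv b_0(y)\Big)f(y)\,dy .
\]
This is $\lesssim e$ because $b_0$ is Lipschitz on $B^{k-1/2}$, by \eqref{lip}. The second, fourth and fifth terms of $g$ are $\lesssim e$ by \eqref{lip} and \eqref{hf}. The third equals $S\dv(f\otimes f)-f\cdot\nabla Sf$, and is $\lesssim\lambda^{5/2}e^2+\lambda^{-n}\lesssim e$ by Bernstein's inequality. For the last term, $l$ and $S_{k-1}W$ have spectrum in $\{|\xi|\le\lambda/4\}$. With $W'=(1-S_{k-1})W$, this gives
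\begin{equation}\label{Nl}
(1-S)N(l)=(1-S)(l\otimes W'+W'\otimes l+F).
\end{equation}
Both $\|W'\|_{C^1}$ and $\|(1-S)F\|_{H^1}$ are $O(\lambda^{-\infty})$, which proves the claim.

Taking the divergence of the equation for $V$ gives $q=(1-S)\cR_i\cR_jN(V)_{ij}$, and
\[
N(V)=f\otimes f+f\otimes(l+W)+(l+W)\otimes f+N(l).
\]
By the Calder\'on--Zygmund theorem, (T) and \eqref{lip}--\eqref{Nl}, we can write $q=q_1+q_2$ on $B^k$ with $\|q_1\|_{3/2}\lesssim e^2$ and $\|q_2\|_2\lesssim e$.

\medskip
\textbf{Step 4.} \emph{The energy of $h$.}
By Lemma \ref{defect}(i), $\cD_\phi(h,q)=\cD_\phi(V,Q)\ge0$, so $(h,q)$ satisfies \eqref{LEI2}. Since $|x||\nabla\phi|\le Ck^2$, we have $|\dv(\phi^2b)|\lesssim1$. Thus
\[
\la\La^{2\alpha}h,\phi^2h\ra\lesssim e^2+e^3\lesssim e^2 .
\]
We apply \eqref{split} to the left side. By Lemma \ref{comm} and \eqref{hf}, the commutator term is $\lesssim e\|\phi h\|_{H^\alpha}$. For the last term of \eqref{split}, write $h=\Delta^mH$ with $H=\Delta^{-m}(1-S)V$, so that $\|\varpi H\|_2\le C_m\lambda^{-2m}$. Moving $\Delta^m$ onto $|x-y|^{-3-2\alpha}(1-\psi(y))$ costs only a power of $k$. Since $m$ is arbitrary, $\La^{2\alpha}((1-\psi)h)=O(\lambda^{-\infty})$ in $L^2(B^k)$. We conclude that
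\[
\|\phi h\|_{H^\alpha}\lesssim e .
\]

\textbf{Step 5.} \emph{The gain.}
Step 4 gives $\|(1-S_{k-1})(\phi h)\|_{H^{1/2}}\lesssim\lambda^{1/2-\alpha}e$. Since $S_{k-1}h=0$,
\[
S_{k-1}(\phi h)=[S_{k-1},\phi](\psi h)-\phi S_{k-1}((1-\psi)h).
\]
This is $\lesssim\lambda^{-1}e$ in $L^2$, hence $\lesssim\lambda^{-1/2}e$ in $H^{1/2}$. With $\theta=\min(\alpha-\frac12,\frac12)$ we obtain
\begin{equation}\label{rec}
y_k\le C_nk^C\lambda_k^{-\theta}\big(y_{k-1}+\lambda_k^{-n}\big).
\end{equation}
Take $n=3$. There is $k_0$ such that \eqref{rec} implies \eqref{IH} for $j=k$ whenever $k>k_0$. Fix $\ep_0$ for this $k_0$ as in Step 2. Then \eqref{IH} holds for all $j$, and so \eqref{rec} holds for all $k$ and $n$. This gives $y_k=O(\lambda_k^{-\infty})$, and \eqref{bern} completes the proof.
\end{proof}

We first apply the proposition at a point. For $\alpha<1$ put
\[
\omega(x_1,r)^2\triangleq r^{6\alpha-5}\iint_{B_r(x_1)\times B_r(x_1)}\frac{|U(x)-U(y)|^2}{|x-y|^{3+2\alpha}}\,dx\,dy .
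\]

\begin{thm}\label{point}
Let $U$ be a suitable profile and $x_1\in\R^3$.
\begin{enumerate}
\item[\rm(i)] For each $E$ there is $\alpha(E)<\frac56$ such that $x_1\notin\Sigma$ whenever $\alpha\ge\alpha(E)$ and
\[
|x_1|+\|\chi(\cdot-x_1)U\|_{H^\alpha}+\|\la x-x_1\ra^{-2}U\|_2\le E .
\]
\item[\rm(ii)] Let $\alpha<\frac56$. If $\omega(x_1,r)\to0$ as $r\to0$, then $x_1\notin\Sigma$. Consequently $\mathcal H^{5-6\alpha}(\Sigma)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $r\le\frac14$, the field $V^r(x)=r^aU(x_1+rx)$ satisfies the equation and the defect inequality of Proposition \ref{epsreg}, with $\mu=\gamma r^{2\alpha}$, $W\equiv-\gamma r^ax_1$ and $F=0$. We take $R=1$ and $x_0=0$, and check \eqref{M0} and the smallness condition.

(i) Let $\alpha\ge\frac34$ and $U_1=\chi(\cdot-x_1)U$. The rescaling of $U_1$ has $\dot H^\alpha$ norm $r^{3\alpha-5/2}\|\La^\alpha U_1\|_2$. The rescaling of $U-U_1$ vanishes on $B_4$, and has norm at most $CE$ in $L^2(\la x\ra^{-4}dx)$. We use the Hardy and Sobolev inequalities
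\[
\||x|^{-\alpha}f\|_2+\|\chi_2f\|_{H^\alpha}\le C\|\La^\alpha f\|_2 .
\]
They give \eqref{M0} with $M_0=CE$ as long as $r^{6\alpha-5}\le2$. This fixes $\ep_0=\ep_0(E)$. They also give
\[
\int_0^{1/4}r^{5-6\alpha}\|V^r\|_{L^2(B_4)}^2\frac{dr}r=\int_0^{1/4}r^{-2\alpha}\int_{B_{4r}(x_1)}|U_1|^2\,dx\,\frac{dr}r\le CE^2 .
\]
Choose $r_0<\frac14$ with $2CE^2\le\ep_0^2\log\frac1{4r_0}$. Then choose $\alpha(E)\in[\frac34,\frac56)$ with $r_0^{6\alpha(E)-5}\le2$. For $\alpha\ge\alpha(E)$ we have $r^{6\alpha-5}\le2$ on $[r_0,\frac14]$, and some $r$ in this interval satisfies $\|V^r\|_{L^2(B_4)}\le\ep_0$.

(ii) Let $m(r)^2=r^{-\nu}\int_{B_r(x_1)}|U|^2$. Comparing $U$ with its mean on $B_r(x_1)$ and using the fractional Poincar\'e inequality, we get
\[
m(r/2)\le2^{-a}m(r)+C\omega(x_1,r).
\]
Since $a>0$, it follows that $m(r)\to0$ as $r\to0$. For $\rho\ge1$ we then have
\[
\int_{B_\rho}|V^r|^2=\rho^\nu m(r\rho)^2\le C\rho^\nu\log(2+\rho),
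\]
so $\|\la x\ra^{-2}V^r\|_2$ is bounded. Also $\|V^r\|_{H^\alpha(B_8)}\le Cm(8r)+C\omega(x_1,8r)\to0$. Proposition \ref{epsreg} applies for small $r$.

Finally, $d(x)=\int_{|z|<1}|U(x+z)-U(x)|^2|z|^{-3-2\alpha}dz$ is locally integrable, and $\omega(x_1,r)^2\le r^{6\alpha-5}\int_{B_r(x_1)}d$. For $d\in L^1_{\rm loc}$ and $0\le s<3$, one has $r^{-s}\int_{B_r(x_1)}|d|\to0$ for $\mathcal H^s$-almost every $x_1$ \cite[\S2.4.3]{EG}. We take $s=5-6\alpha$.
\end{proof}

From now on $\sigma$ is bounded, and $U=W+V$ is the profile of Proposition \ref{exist} or \ref{endpoint}. In the latter case $W=U_0$ and $F=U_0\otimes U_0$.

\begin{prop}\label{far}
There is $R_1$ such that $\Sigma\subset B_{R_1}$, and $U(x)\to0$ as $|x|\to\infty$. For $\alpha\in[\frac34,\frac56]$, the radius $R_1$ depends only on an upper bound for $\|\sigma\|_\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{defect}(i), $V$ satisfies the hypotheses of Proposition \ref{epsreg} with $\mu=\gamma$ and $|x_0|=8R$, and with constants $M_j$ independent of $R\ge1$. The smallness condition holds for large $R$ because $V\in L^2$; the uniformity of $R_1$ follows from \eqref{tail}. So $V$ is smooth, with bounded gradient, outside a ball. Being square integrable, it tends to zero at infinity.
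\end{proof}

For the next result we use the classical quantity $\omega_\theta/r$ of \cite{UY}.

\begin{prop}\label{axi}
If $\alpha<\frac56$ and $u_0$ is axisymmetric without swirl, then the profile in Proposition \ref{exist} can be chosen with $\Sigma=\emptyset$.
\end{prop}

\begin{proof}
The hypothesis means that $u_0$ is equivariant under the group $O(2)$ acting on $(x_1,x_2)$. So are $W$, $\widetilde W$ and $f$ in Lemma \ref{gal}. We run the Galerkin scheme with equivariant fields. Averaging test fields over $O(2)$ shows that the limit $Y_\ep$ still solves \eqref{Yeq}.

We first check that $Y_\ep\in H^\infty$. If $Y_\ep\in H^s$ with $s\ge1$, then $(L-\ep\Delta)Y_\ep\in H^{s-3/2}$ by the product law. Let $m_n(\xi)=\la\xi\ra^{s-1/2}\chi(\xi/n)$. The commutator of $m_n(D)$ with $x\cdot\nabla$ has symbol $\xi\cdot\nabla m_n=O(\la\xi\ra^{s-1/2})$. Hence $(L-\ep\Delta)m_n(D)Y_\ep$ is bounded in $H^{-1}$ uniformly in $n$, and \eqref{coer} gives $Y_\ep\in H^{s+1/2}$.

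Thus $U_\ep=\widetilde W+Y_\ep$ is smooth, and its derivatives tend to zero at infinity. We have $\curl U_\ep=\Omega\,e_3\times x$, where $\Omega$ is a smooth function of $x_1^2+x_2^2$ and $x_3$ that tends to zero at infinity. Regard $\Omega$ as a function on $\R^4\times\R$, radial in the first factor. Then $\Delta$ acting on $U_\ep$ corresponds to the five-dimensional Laplacian $\Delta_5$ acting on $\Omega$. Recall that $\La^{2\alpha}=c\int_0^\infty(1-e^{t\Delta})t^{-1-\alpha}dt$ with $c>0$. The curl of the equation for $U_\ep$ is therefore
\[
c\int_0^\infty(\Omega-e^{t\Delta_5}\Omega)\frac{dt}{t^{1+\alpha}}-\ep\Delta_5\Omega+(U_\ep-\gamma x)\cdot\nabla\Omega=(1+\gamma)\Omega+O(\ep),
\]
where the last term comes from $\ep\Delta\widetilde W$ and is uniformly bounded. Evaluate this at a point where $|\Omega|$ is maximal. The part $t<\tau$ of the integral and the viscous term have the favourable sign, so
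\[
\frac c\alpha\tau^{-\alpha}\big(\|\Omega\|_\infty-\|e^{\tau\Delta_5}\Omega\|_\infty\big)\le(1+\gamma)\|\Omega\|_\infty+C .
\]
By \eqref{Ybd}, $\|e^{\tau\Delta_5}\Omega\|_\infty\le C\|\nabla^2e^{\tau\Delta}U_\ep\|_\infty\le C_\tau$. Taking $\tau$ small bounds $\|\Omega\|_\infty$ independently of $\ep$.

In the limit, $\curl U\in L^\infty_{\rm loc}$. So $U$ is locally H\"older continuous with every exponent less than $1$, and $\omega(x_1,r)^2=O(r^{6\alpha-2})$ at each point. Theorem \ref{point}(ii) gives $\Sigma=\emptyset$.
\end{proof}

\subsection{Decay estimate for $U-U_0$}

\begin{thm}\label{dec}
If $\sigma\in C^{0,\beta}$ with $0\le\beta\le1$ and $m=2a+\beta<4$, then $|U-U_0|\le C|x|^{-m}$ for large $|x|$.
\end{thm}

\begin{proof}
The difference $Z=U-U_0$ belongs to $X_a+L^2$ and satisfies
\begin{equation}\label{Z}
Z=\cB(U_0\otimes U_0)+\cB(Z\otimes U+U_0\otimes Z).
\end{equation}
Given $\ep>0$, Proposition \ref{far} provides $R\ge R_1$ with $|U|+|U_0|\le\ep$ for $|x|>R$. Put $Y=|Z|\mathbf 1_{\{|x|>R\}}$, which is bounded. For $|x|\ge2R$ we estimate the first term of \eqref{Z} by Lemma \ref{first}, and the contribution of $B_R$ to the second by Lemma \ref{Bplus}. This gives, on all of $\R^3$,
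\[
Y\le C_R\la x\ra^{-m}+C\ep\,\cB^+Y .
\]
Fix $\ep$ so that $C\ep\cB^+$ has norm at most $\frac12$ on $X_a$, $X_m$ and $L^2$. This operator is positive, so the inequality can be iterated. The remainder $(C\ep\cB^+)^nY$ tends to zero in $X_a+L^2$, and the series converges in $X_m$. Hence $Y\in X_m$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Given a suitable profile, $u=t^{-a\gamma}U(x/t^\gamma)$ and $p=t^{-2a\gamma}P(x/t^\gamma)$ solve the equations in \eqref{NS}. We choose the profile and check the initial condition in three cases.

If $\alpha=\frac54$, take the profile of Proposition \ref{endpoint}. Then $u(t)-u_{\rm L}(t)$ is bounded in $L^2$, and its $L^2$ norm on $\{|x|>\rho\}$ equals $\|V\|_{L^2(|y|>\rho t^{-\gamma})}$, which tends to zero. This gives the stated convergence.

If $\alpha<\frac54$ and $\sigma$ is bounded, take the profile of Proposition \ref{exist}. The convergence is part of that proposition.

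If $\alpha<\frac54$ and $\sigma$ is unbounded, let $k_n\ge0$ be a continuous approximate identity on $SO(3)$, and put
\[
u_0^n(x)=\int_{SO(3)}O^{-1}u_0(Ox)\,k_n(O)\,dO .
\]
These data satisfy \eqref{data} with $\sigma_n\in L^\infty$, $\|\sigma_n\|_2\le\|\sigma\|_2$ and $\sigma_n\to\sigma$ in $L^2$. Their profiles from Proposition \ref{exist} obey \eqref{ap} uniformly. By Lemma \ref{compact}, a subsequence converges to a suitable profile $U$ with datum $u_0$, which also obeys \eqref{ap}. The last claim of that lemma shows that $u(t)\to u_0$ in $L^1(B_1)$. By \eqref{ap},
\[
\limsup_{t\to0}\int_{B_1}|u(t)|^2=\limsup_{R\to\infty}R^{-\nu}\int_{B_R}|U|^2\le\frac{\|\sigma\|_2^2}\nu=\int_{B_1}|u_0|^2 .
\]
So the convergence is strong in $L^2(B_1)$, and by scaling in $L^2_{\rm loc}$.

Property (i) follows from Theorem \ref{point}. Property (ii) follows from Proposition \ref{far}, Theorem \ref{dec} and scaling. For (iii), let $\alpha\in[\frac34,\frac56]$ and $\|\sigma\|_\infty\le M$. By Proposition \ref{far}, only points with $|x_1|\le R_1(M)$ can be singular. At these points Lemma \ref{back} and \eqref{tail} give the hypothesis of Theorem \ref{point}(i) with $E=E(M)$, and we take $\alpha_M=\alpha(E)$. Property (iv) follows from (i) and Proposition \ref{axi}.
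\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1.} \emph{Part {\rm(i)} for $\beta<1$.}
Let $m=2a+\beta$ and $g(s)=\operatorname{sgn}(s)|s|^\beta$. For $\ep>0$ put
\[
u_0(x)=|x|^{-2\alpha}\big(e_2\times x+\ep\,g(x_3/|x|)\,e_3\times x\big).
\]
This field satisfies \eqref{data} with $\sigma\in C^{0,\beta}$. Suppose that a suitable profile has $Z=U-U_0=o(|x|^{-m})$. By Lemma \ref{Bplus}, the last term of \eqref{Z} is $O(|x|^{-\min(m+a,4)})$. Hence the continuous function $\cB(U_0\otimes U_0)$ is $o(|x|^{-m})$.

On the other hand, $u_0(Re_1)=-R^{-a}e_3$, and as $R\to\infty$
\[
R^{a+\beta}\big(u_0(Re_1+z)-u_0(Re_1)\big)\to\ep\,g(z_3)e_2 .
\]
By \eqref{w0} and dominated convergence,
\[
R^m(u_0\cdot\nabla U_0)(Re_1)\to-\ep c_\beta e_2,\qquad c_\beta=\big(e^{-|D|^{2\alpha}}g\big)'(0).
\]
Here $c_\beta$ is a positive multiple of $\int_\R e^{-|\xi|^{2\alpha}}|\xi|^{-\beta}d\xi$. For $0<\beta<1$ this contradicts Lemma \ref{first}.

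For $\beta=0$, write $\sigma=\sigma'+\ep\sigma''$ according to the two terms of $u_0$. Since $\sigma'$ is smooth, Lemma \ref{first} gives
\[
I[\sigma]\le2I[\sigma']+2\ep^2I[\sigma'']\le\big(o(1)+C\ep^2\big)|x|^{-m}.
\]
We again reach a contradiction if $\ep$ is small.

\medskip
\textbf{Step 2.} \emph{Part {\rm(i)} for $\beta=1$, and part {\rm(ii)}.}
Here $\alpha<\frac54$. Let $u_0=|x|^{-2\alpha}e_3\times x$. The field $u_0\cdot\nabla u_0=-|x|^{-4\alpha}(x_1,x_2,0)$ has nonzero curl. So there is a divergence-free $\psi\in C_c^\infty(\R^3\setminus\{0\})$ with $\int u_0\otimes u_0:\nabla\psi\ne0$.

Suppose that a suitable profile satisfies either $Z=o(|x|^{-2a-1})$, or $Z\in L^2$ with $\alpha\le\frac58$. In both cases $\int_{B_R}|Z|^2=o(R^\nu)$, so $u(s)\to u_0$ in $L^2(\la x\ra^{-4}dx)$. By the integral equation, as $t\to0$,
\[
\frac1t\la u(t)-u_{\rm L}(t),\psi\ra=\frac1t\int_0^t\!\!\int(u\otimes u)(s):\nabla e^{-(t-s)\La^{2\alpha}}\psi\,dx\,ds\to\int u_0\otimes u_0:\nabla\psi\ne0 .
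\]
In the first case, however, $u(t)-u_{\rm L}(t)=o(t)$ uniformly on the support of $\psi$. In the second, its $L^2$ norm there is at most $t^\kappa\|Z\|_{L^2(|y|>ct^{-\gamma})}=o(t^\kappa)$, and $\kappa\ge1$ because $\alpha\le\frac58$. Both cases are therefore impossible.
\end{proof}

\end{document}
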